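\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\kn{\mathbin{\bigcirc\mkern-15mu\wedge}}
\def\SS{\mathbb S}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\DeclareMathOperator{\tr}{tr}

\title[Sharp integral pinching for shrinking Ricci solitons]{A sharp integral pinching constant\\ for shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a compact four-dimensional shrinking Ricci soliton with Weyl tensor $W$, traceless Ricci tensor $E$ and Yamabe constant $Y$ is $\SS^4$, $\mathbb{RP}^4$ or $\mathbb{CP}^2$ as soon as $\int|W|^2+12\int|E|^2\le\frac16Y^2$. The constant $\frac16$ is attained by $\mathbb{CP}^2$ and is eight times the one in Catino's theorem. In every dimension $n\ge5$ we remove the volume term from the $L^{n/2}$-pinching theorems of Catino and Fu--Xiao, and we raise the admissible size of the Weyl tensor from order $Y/n^{2}$ to the optimal order $Y/n$.
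\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C24, 53C25}

\section{Introduction}

This paper concerns the size of the constants in integral pinching theorems for compact shrinking Ricci solitons. By G. Perelman~\cite{per}, such a soliton is a compact connected Riemannian manifold $(M^n,g)$ with a smooth function $f$ solving
$$
Ric+\nabla^2f=\lambda g,\qquad \lambda>0 .
$$
Its scalar curvature $R$ is positive (see~\cite{elm}), hence so is its Yamabe constant $Y=Y(M,[g])$. We write $W$ for the Weyl tensor, $E=Ric-\frac1nRg$ for the traceless Ricci tensor and $\kn$ for the Kulkarni--Nomizu product. As in~\cite{cat}, $|\cdot|$ is the full tensor norm.

G. Catino~\cite{cat} proved that, for $4\le n\le6$, the soliton is a quotient of the round sphere if
\begin{equation}\label{eq-cat}
\Big\|W+\frac{\sqrt2}{\sqrt n(n-2)}E\kn g\Big\|_{L^{n/2}}
+\sqrt{\frac{(n-4)^2(n-1)}{8(n-2)}}\,\lambda \operatorname{Vol}(M)^{\frac2n}<\sqrt{\frac{n-2}{32(n-1)}}\,Y .
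\end{equation}
For $n=4$ this reads
\begin{equation}\label{eq-cat4}
\int_M|W|^2\,dV_g+\int_M|E|^2\,dV_g<\frac1{48}Y^2 .
\end{equation}
H.-P. Fu and L.-Q. Xiao~\cite{fx} extended the theorem to all $n\ge4$ with different coefficients. Their condition is again~\eqref{eq-cat4} for $n=4$, and it contains a volume term for $n\ge5$. J.-Y. Wu~\cite{wu} gave a version involving the entropy. The four-dimensional integral gap theorems for $W^\pm$ in~\cite{ct,wu,cw} need a further assumption, such as a bound on the divergence of $W^\pm$. For Einstein four-manifolds, on the other hand, the sharp $L^2$ gap for $W^\pm$ is due to M. J. Gursky and C. LeBrun~\cite{gl}.

Our first result reaches the sharp threshold for the Weyl tensor of a soliton.

\begin{teo}\label{teo-sharp}
Let $(M^4,g)$ be a compact shrinking Ricci soliton such that
$$
\int_M|W|^2\,dV_g+12\int_M|E|^2\,dV_g\le\frac16\,Y^2 .
$$
Then, up to scaling, $(M^4,g)$ is isometric to the round $\SS^4$, the round $\mathbb{RP}^4$, or $\mathbb{CP}^2$ with the Fubini--Study metric.
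\end{teo}

Equality holds on $\mathbb{CP}^2$. Thus $\frac16$ is the largest constant for which the strict inequality characterizes the round metrics, whatever the coefficient of $\int|E|^2$. At the level $\frac1{48}$, the Ricci term of~\eqref{eq-cat4} can be dropped on orientable manifolds.

\begin{teo}\label{teo-weyl}
An orientable compact shrinking Ricci soliton $(M^4,g)$ with
$$
\int_M|W|^2\,dV_g\le\frac1{48}\,Y^2
$$
is a round $\SS^4$. A non-orientable one with $\int_M\big(|W|^2+\frac16|E|^2\big)dV_g\le\frac1{48}Y^2$ is a round $\mathbb{RP}^4$.
\end{teo}

Both results have a version in terms of the Euler characteristic.

\begin{cor}\label{cor-chi}
The conclusion of Theorem~\ref{teo-sharp} holds for every compact shrinking Ricci soliton $(M^4,g)$ with
$$
\int_M|W|^2\,dV_g+\frac{16}3\int_M|E|^2\,dV_g\le16\pi^2\chi(M)
\qquad\text{or}\qquad
\int_M|W|^2\,dV_g\le\frac{32}9\pi^2\chi(M).
$$
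\end{cor}

The constant $16\pi^2$ is again attained by $\mathbb{CP}^2$. It is the constant in the conformal sphere theorem of S.-Y. A. Chang, M. J. Gursky and P. Yang~\cite{cgy}, which determines the diffeomorphism type. For comparison, the hypothesis of~\cite[Corollary 1.2]{cat} is equivalent to $\int_M\big(|W|^2+\frac89|E|^2\big)dV_g\le\frac{32}9\pi^2\chi(M)$.

In higher dimensions we prove the following.

\begin{teo}\label{teo-n}
For $n\ge5$ set
$$
a_n=\min\Big\{1,\frac5{n-2}\Big\},\qquad A_n=\frac1n\sqrt{\frac2{(n-1)(n-2)}}\,.
$$
If a compact shrinking Ricci soliton $(M^n,g)$ satisfies
\begin{equation}\label{eq-pinch}
\Big\|a_nW+\frac{\sqrt2}{\sqrt n(n-2)}E\kn g\Big\|_{L^{n/2}}<A_n\,Y,
\end{equation}
then it is a quotient of the round $\SS^n$.
\end{teo}

Since $\lambda\operatorname{Vol}(M)^{2/n}\ge Y/n$, both~\eqref{eq-cat} and the condition of~\cite[Theorem 1.4]{fx} imply~\eqref{eq-pinch}, even with $1$ in place of $a_n$. So Theorem~\ref{teo-n} contains these results for $n\ge5$, and for large $n$ it allows a Weyl tensor about $n/5$ times larger. This order cannot be improved. Indeed, for even $n$ the Einstein metric on $\SS^{n/2}\times\SS^{n/2}$ is a Yamabe metric with $|W|=nA_nR$, so the theorem fails if $a_n$ is replaced by a positive number less than $1/n$.

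\begin{rem}
It is natural to ask whether Theorem~\ref{teo-sharp} holds with no Ricci term at all. We do not prove this, and we do not claim that the coefficient $12$ is optimal. For orientable manifolds our arguments leave open only the case $b_2=0$, $\frac1{48}Y^2<\int|W|^2\le\frac16Y^2$.
\end{rem}

The proofs in~\cite{cat,fx} use the equation for $|E|^2$ to show that $g$ is Einstein, and it is this step that limits the size of $W$. For Theorem~\ref{teo-n} we couple that equation with the one for $|W|^2$ and with a Hardy inequality. In dimension four we do not use it at all. We first show that a small $L^2$ norm of $W^\pm$ forces positive isotropic curvature. We then prove a version of the Gursky--LeBrun inequality with an error term $\int|E|^2$ (Proposition~\ref{prop-gap}), which excludes the remaining values of the norm. The difficulty is that the refined Kato inequality of~\cite{gl} needs $\delta W^+=0$. We overcome it by dividing $W^+$ by a weight built from $|W^+|^{1/2}$ and $|\nabla f|$.

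\section{Algebraic preliminaries}

We use the curvature conventions of~\cite{cat} and work in orthonormal frames. Put
$$
W(E,E)=W_{ijkl}E_{ik}E_{jl},\qquad
q(W)=2W_{ijkl}W_{ipkq}W_{pjql}+\tfrac12W_{ijkl}W_{klpq}W_{pqij},
$$
and $\eta=\sqrt{\frac{n-2}{2(n-1)}}$, $k=\sqrt{\frac8{n(n-2)}}$. For every algebraic Weyl tensor $W$ and every trace-free symmetric $E$, \cite[Lemma 3.4]{hui} and \cite[Proposition 2.1]{cat} give
\begin{align}
|W(E,E)|&\le\eta\,|W||E|^2,\label{eq-hui}\\
\Big|W(E,E)-\frac2{n-2}\tr E^3\Big|&\le\eta\,\big(|W|^2+k^2|E|^2\big)^{1/2}|E|^2 .\label{eq-alg}
\end{align}

\begin{lemma}\label{lem-q}
In every dimension, $2q(W)\le(2+\sqrt2)|W|^3$. In dimension four,
\begin{equation}\label{eq-alg4}
q(W^+)\le\frac{\sqrt6}4|W^+|^3,\qquad W^+(E,E)\le\frac1{\sqrt6}|W^+||E|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $|W|=1$. The self-adjoint operator $(\cM h)_{ik}=W_{ijkl}h_{jl}$ on two-tensors splits into its restrictions $\cM_S$ and $\cM_\Lambda$ to symmetric and skew tensors. By the Bianchi identity, $(\cM_\Lambda h)_{ik}=\frac12W_{ikjl}h_{jl}$. Hence
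$$
\tr\cM_\Lambda^2=\tfrac14,\qquad \tr\cM_S^2=\tfrac34,\qquad q(W)=2\tr\cM_S^3+6\tr\cM_\Lambda^3 .
$$
By~\eqref{eq-hui}, the squares of the eigenvalues of $\cM_S$ are at most $\frac12$. Convexity then gives $\tr\cM_S^3\le(\frac12)^{3/2}+(\frac14)^{3/2}$. As $\tr\cM_\Lambda^3\le\frac18$, the first claim follows.

The inequalities~\eqref{eq-alg4} are known (see~\cite{hui,crt}). View $W^+$ as a trace-free endomorphism of $\Lambda^+$, with norm $\|W^+\|=\frac12|W^+|$. Its eigenvalues are at most $\sqrt{2/3}\,\|W^+\|$, and $\tr(W^+)^3\le\|W^+\|^3/\sqrt6$. The corresponding $\cM_S$ acts on $S^2_0\cong\Lambda^+\otimes\Lambda^-$ as $W^+\otimes\mathrm{Id}$, which gives~\eqref{eq-alg4}.
\end{proof}

Now let $n=4$, and let $\mathcal W\cong S^2_0\Lambda^+$ be the space of self-dual algebraic Weyl tensors, with the norm $\|\phi\|=\frac12|\phi|$. For a vector $\xi$ put $(\iota_\xi\phi)_{jkl}=\xi_i\phi_{ijkl}$. The identity $\phi_{ipqr}\phi_{jpqr}=\frac14|\phi|^2g_{ij}$ says that $|\iota_\xi\phi|=|\xi|\,\|\phi\|$. Define $c:\mathbb R^4\otimes\mathcal W\to\mathbb R^4\otimes\Lambda^+$ by $c(\xi\otimes\phi)=\iota_\xi\phi$. The next lemma is an inhomogeneous form of the refined Kato inequality of~\cite{gl}, which is the case $c(T)=0$.

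\begin{lemma}\label{lem-kato}
Let $\phi\in\mathcal W$ have $\|\phi\|=1$, and let $T\in\mathbb R^4\otimes\mathcal W$. Write $T=d\otimes\phi+T'$ with $T'\perp\mathbb R^4\otimes\phi$, and $c(T)=\iota_\xi\phi+N$ with $N$ orthogonal to all $\iota_\zeta\phi$. Then
$$
\|T\|^2-|c(T)|^2\ge3|d|^2-\frac13|2d+\xi|^2-\frac35|N|^2 .
$$
\end{lemma}

\begin{proof}
Under $SO(4)$, the space $\mathbb R^4\otimes\mathcal W$ has two irreducible summands, of dimensions $12$ and $8$, while those of $\mathbb R^4\otimes\Lambda^+$ have dimensions $8$ and $4$. So $c^*c$ is a multiple of a projection of rank $8$. Its trace is $20$, hence $|c(S)|^2\le\frac52\|S\|^2$ for every $S$. Taking $S=T'+\frac23(\xi-d)\otimes\phi$ we find
$$
\frac{25}9|\xi-d|^2+|N|^2\le\frac52\|T'\|^2+\frac{10}9|\xi-d|^2 ,
$$
that is, $\|T'\|^2\ge\frac23|\xi-d|^2+\frac25|N|^2$. It remains to use $\|T\|^2=|d|^2+\|T'\|^2$ and $|c(T)|^2=|\xi|^2+|N|^2$.
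\end{proof}

\section{Proof of Theorem~\ref{teo-n}}

Let $(M^n,g)$, $n\ge4$, be a compact shrinking Ricci soliton. Put $X=\nabla f$ and $\Delta_f=\Delta-\nabla_X$. We need the following standard identities (see~\cite{elm,cat}). The last one is the Weyl component of Hamilton's equation for the curvature tensor (see~\cite{hui,ct}).

\begin{lemma}
On a gradient Ricci soliton,
\begin{gather}
\Delta f=n\lambda-R,\qquad \nabla R=2Ric(X),\qquad \nabla_iR_{ijkl}=X_iR_{ijkl},\label{eq-first}\\
\Delta_fR=2\lambda R-\frac2nR^2-2|E|^2,\label{eq-R}\\
\frac12\Delta_f|E|^2=|\nabla E|^2+2\lambda|E|^2-2W(E,E)+\frac4{n-2}\tr E^3-\frac{2(n-2)}{n(n-1)}R|E|^2,\label{eq-E}\\
\frac12\Delta_f|W|^2=|\nabla W|^2+2\lambda|W|^2-2q(W)-\frac4{n-2}W(E,E).\label{eq-W}
\end{gather}
On an oriented four-manifold, \eqref{eq-W} also holds with $W^\pm$ in place of $W$.
\end{lemma}

By the definition of $Y$, every Lipschitz function $\psi$ satisfies
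\begin{equation}\label{eq-sob}
Y\,\|\psi\|^2_{L^{2n/(n-2)}}\le\int_M\Big(\frac{4(n-1)}{n-2}|\nabla\psi|^2+R\psi^2\Big)dV_g .
\end{equation}
In the rest of this section $dm=e^{-f}dV_g$, and
$$
\cH(u)=\int_M\Big(|\nabla u|^2+2\lambda u^2-\frac2nRu^2\Big)dm .
$$

\begin{lemma}\label{lem-H}
For every Lipschitz function $u$,
$$
\cH(u)\ge\frac{8(n-2)}{n^2}\int_M|\nabla(ue^{-f/2})|^2\,dV_g
\qquad\text{and}\qquad
\cH(u)\ge2\int_M\frac{|E|^2}R\,u^2\,dm .
$$
\end{lemma}

\begin{proof}
Let $\psi=ue^{-f/2}$. Since $2\lambda-\frac2nR=\frac2n\Delta f$, an integration by parts gives
\begin{align*}
\cH(u)&=\int_M\Big(\big|\nabla\psi+\tfrac12\psi X\big|^2-\frac4n\psi\langle\nabla\psi,X\rangle\Big)dV_g\\
&=\int_M\Big(\frac{8(n-2)}{n^2}|\nabla\psi|^2+\Big|\frac{n-4}n\nabla\psi+\frac12\psi X\Big|^2\Big)dV_g .
\end{align*}
The second inequality follows from~\eqref{eq-R} and
$$
0\le\int_MR^2\Big|\nabla\frac uR\Big|^2dm=\int_M\Big(|\nabla u|^2+\frac{\Delta_fR}R\,u^2\Big)dm .\qedhere
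$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-n}]
Set
$$
\alpha=\frac{2(n-2)^2}{n^2(n-1)}\le\frac2n,\qquad \beta=\frac2{n(n-1)},\qquad U=\big(a_n^2|W|^2+k^2|E|^2\big)^{1/2}.
$$
Then $\beta/\alpha=n/(n-2)^2\le1$, $2\eta A_n=\beta$ and $k/A_n=\sqrt{8/\beta}$. The hypothesis says that $\|U\|_{L^{n/2}}<A_nY$. H\"older's inequality, \eqref{eq-sob} with $\psi=ue^{-f/2}$, and Lemma~\ref{lem-H} give
\begin{equation}\label{eq-U}
\frac1{A_n}\int_MUu^2\,dm\le\frac1\alpha\cH(u)+\int_MRu^2\,dm ,
\end{equation}
with strict inequality unless $u\equiv0$. Next we integrate~\eqref{eq-E} and~\eqref{eq-W} against $dm$. Using Kato's inequality, \eqref{eq-hui}, \eqref{eq-alg} and Lemma~\ref{lem-q}, we obtain
\begin{align}
\frac1\beta\cH(|E|)+\int_MR|E|^2dm&\le\frac1{A_n}\int_M\big(|W|^2+k^2|E|^2\big)^{1/2}|E|^2dm,\label{eq-iE}\\
\cH(|W|)+\frac2n\int_MR|W|^2dm&\le(2+\sqrt2)\int_M|W|^3dm+\frac{4\eta}{n-2}\int_M|W||E|^2dm.\label{eq-iW}
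\end{align}

\emph{The case $5\le n\le7$.} Here $a_n=1$. As $\cH\ge0$ and $\beta\le\alpha$, inequalities~\eqref{eq-U} and~\eqref{eq-iE} force $E\equiv0$. So $g$ is Einstein, $f$ is constant, and $|\nabla W|^2\ge\frac{n+1}{n-1}|\nabla|W||^2$ by~\cite{bkn}. If $W\not\equiv0$, integrating~\eqref{eq-W} and applying~\eqref{eq-sob} to $|W|$ gives
$$
\min\Big\{\frac{(n+1)(n-2)}{4(n-1)^2},\frac2n\Big\}\,Y\le(2+\sqrt2)\|W\|_{L^{n/2}}<(2+\sqrt2)A_nY .
$$
For $n=5$ the minimum is $\frac9{32}>0.28$, while $(2+\sqrt2)A_5<0.279$. For $n=6,7$ it exceeds $\frac14$, while $(2+\sqrt2)A_n<\frac15$. Hence $W\equiv0$.

\emph{The case $n\ge8$.} Let $I_W=\int_M|E||W|^2dm$ and $I_E=\int_M|E|^3dm$. Since now $\beta/\alpha\le\frac29$, the left-hand side of~\eqref{eq-iE} is at least
$$
\frac34\Big(\frac1\alpha\cH(|E|)+\int_MR|E|^2dm\Big)+\Big(\frac5{6\beta}\cH(|E|)+\frac14\int_MR|E|^2dm\Big).
$$
We bound the first bracket by~\eqref{eq-U} and $U\ge k|E|$. For the second we use Lemma~\ref{lem-H} and
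$$
\frac5{3\beta}\frac{|E|^2}R+\frac R4\ge\sqrt{\frac5{3\beta}}\,|E|=\sqrt{\frac5{24}}\,\frac k{A_n}|E| .
$$
As $\frac34+\sqrt{5/24}>\frac65$, the Cauchy--Schwarz inequality on the right of~\eqref{eq-iE} yields $\frac65kI_E\le(I_W+k^2I_E)^{1/2}I_E^{1/2}$. Thus
\begin{equation}\label{eq-low}
I_W\ge\frac{11}{25}\,k^2I_E .
\end{equation}
On the other hand $\sqrt2\,U\ge a_n|W|+k|E|$, so~\eqref{eq-U} and~\eqref{eq-iW} give
\begin{equation}\label{eq-up}
\Big(\frac{\alpha a_n}{\sqrt2A_n}-2-\sqrt2\Big)\int_M|W|^3dm+\frac{\alpha k}{\sqrt2A_n}I_W\le\frac{4\eta}{n-2}\,(I_WI_E)^{1/2}.
\end{equation}
The first coefficient is positive, because
$$
\frac{\alpha a_n}{\sqrt2A_n}=5\,\frac{n-2}n\sqrt{\frac{n-2}{n-1}}\ge\frac{15}4\sqrt{\frac67}>3.47 .
$$
Therefore
$$
I_W\le\frac{n^4}{8(n-2)^4}\,k^2I_E\le\frac{32}{81}\,k^2I_E .
$$
Since $\frac{32}{81}<\frac{11}{25}$, comparison with~\eqref{eq-low} gives $E\equiv0$. Then~\eqref{eq-up} gives $W\equiv0$.

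In both cases $g$ has constant positive curvature.
\end{proof}

\section{Four-dimensional solitons}

Until the final proof of this section, $(M^4,g)$ is an oriented compact shrinking Ricci soliton. Integrals with no measure indicated, and the norms $\|\cdot\|_p$, refer to the measure $Y^{-2}dV_g$. Then~\eqref{eq-sob} becomes
\begin{equation}\label{eq-sob4}
\|u\|_4^2\le\cE(u):=\int\big(6|\nabla u|^2+Ru^2\big).
\end{equation}
We put
$$
w=\sqrt6\,|W^+|=\sqrt{24}\,\|W^+\|,\qquad \theta=\|w\|_2,\qquad \varepsilon=\|E\|_2 .
$$
The eigenvalues of $W^+$ are at most $w/6$.

The next lemma treats small $\theta$. It rests on a cancellation of the Ricci terms, of the kind behind Hamilton's proof~\cite{ham} that the Ricci flow preserves positive isotropic curvature. Pointwise comparisons of $|W^+|$ with $R$ on solitons appear in~\cite{crt}.

\begin{lemma}\label{lem-small}
If $\theta\le\frac14$, then $w<R$ on $M$.
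\end{lemma}

\begin{proof}
Where $w>0$, \eqref{eq-W} and~\eqref{eq-alg4} give $\Delta_fw\ge2\lambda w-\frac12w^2-2|E|^2$. The function $T=w-R$ is smooth near $\{T\ge0\}$, and there by~\eqref{eq-R}
\begin{equation}\label{eq-T}
\Delta_fT\ge\Big(2\lambda-\frac{w+R}2\Big)T .
\end{equation}
Multiply by $T_+=\max\{T,0\}$ and integrate. Since $\int T_+\Delta_fT=\int\big(-|\nabla T_+|^2+\frac12(4\lambda-R)T_+^2\big)$, we get $\int|\nabla T_+|^2\le\frac12\int wT_+^2$. If $T_+\not\equiv0$, then
$$
\|T_+\|_4^2\le\int(3w+R)T_+^2<4\int wT_+^2\le4\theta\|T_+\|_4^2,
$$
a contradiction. So $T\le0$. By the strong maximum principle applied to~\eqref{eq-T}, either $T<0$ or $T\equiv0$. In the second case $\theta=\|R\|_2\ge1$, by~\eqref{eq-sob4} with $u=1$, and this is excluded.
\end{proof}

For larger $\theta$ we use the first-order equation satisfied by $W^+$. For a section $\phi$ of the bundle of self-dual Weyl tensors, write $(\delta\phi)_{jkl}=\nabla_i\phi_{ijkl}$, so that $\delta\phi=c(\nabla\phi)$. On any compact oriented four-manifold, the Weitzenb\"ock formula for this bundle reads
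\begin{equation}\label{eq-weitz}
\int|\delta\phi|^2=\int\Big(\|\nabla\phi\|^2+\frac R2\|\phi\|^2-6\tr(W^+\phi^2)\Big)
\end{equation}
(see~\cite{bou}, and~\cite{cgy} for $\phi=W^+$). By approximation it holds for Lipschitz sections.

\begin{lemma}\label{lem-test}
Let $\phi$ be a Lipschitz section, $v=\|\phi\|$, and suppose that $\delta\phi=\iota_\zeta\phi+J$ with $\zeta$ bounded. Then for every bounded measurable vector field $A$,
$$
\cE(v)\le\int\Big(wv^2+\frac65|A|^2+\frac32\big(|2\nabla v+v\zeta-A|+|J|\big)^2\Big).
$$
\end{lemma}

\begin{proof}
Where $v>0$, write $J=\iota_y(\phi/v)+N$ orthogonally as in Lemma~\ref{lem-kato}, so that $|J|^2=|y|^2+|N|^2$. We apply that lemma to $\phi/v$ and $T=\nabla\phi$, with $d=\nabla v$ and $\xi=v\zeta+y$. Almost everywhere on $\{v=0\}$ the quantities $\nabla\phi$, $\nabla v$, $J$ vanish, and there we set $y=0$, $N=0$. As $6\tr(W^+\phi^2)\le\sqrt6\,\|W^+\|v^2=\frac12wv^2$, formula~\eqref{eq-weitz} gives
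$$
\cE(v)\le\int\Big(wv^2+\frac23|2\nabla v+v\zeta+y|^2+\frac65|N|^2\Big).
$$
Let $B=2\nabla v+v\zeta-A$. The claim follows from $\frac23|A+B+y|^2\le\frac65|A|^2+\frac32|B+y|^2$ and $|B+y|^2+|N|^2\le(|B|+|J|)^2$.
\end{proof}

Let $\nu$ be a measurable unit vector field with $X=|X|\nu$. Since $E$ is trace-free, $|E\nu|^2\le\frac34|E|^2$. We define
$$
\tau=\Big(|E|^2-\frac43|E\nu|^2\Big)^{1/2},\qquad P=\|E\nu\|_2\le\frac{\sqrt3}2\,\varepsilon .
$$
Up to a constant factor, the tensor $F$ below is the tensor $D$ of H.-D. Cao and Q. Chen~\cite{cc}.

\begin{lemma}\label{lem-div}
One has $\delta W^+=\frac12\iota_XW^++\frac14F^+$ for a tensor $F^+$ with $|F^+|=|X|\tau$.
\end{lemma}

\begin{proof}
In dimension four, $\nabla_iW_{ijkl}$ is one half of the trace-free part of $\nabla_iR_{ijkl}$. By~\eqref{eq-first} this gives $\delta W=\frac12\iota_XW+\frac14F$, where
$$
F_{jkl}=X_kE_{jl}-X_lE_{jk}+\tfrac13\big((EX)_kg_{jl}-(EX)_lg_{jk}\big).
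$$
We compute $|F|^2=2|X|^2|E|^2-\frac83|EX|^2=2|X|^2\tau^2$. Let $F^\pm$ be the self-dual and anti-self-dual parts of $F$ in the indices $k,l$. In a frame with $Ee_j=\mu_je_j$, the two-form $F_{j\cdot\cdot}=(\mu_jX+\frac13EX)\wedge e_j$ is decomposable. Hence $|F^+|^2=|F^-|^2=\frac12|F|^2$.
\end{proof}

We also need integral bounds for $X$. Set
$$
I=\int\big|\nabla|X|\big|^2,\qquad K=\int\nabla^2f(X,X),\qquad Z=\|X\|_4^2,\qquad Q=\Big(\frac\varepsilon2+P\Big)^2 .
$$

\begin{lemma}\label{lem-X}
The following hold.
\begin{itemize}
\item[(i)] $\int(\Delta f)^2=4\varepsilon^2$ and $\cE(|X|)=6I+6K+8\varepsilon^2$.
\item[(ii)] $I+sK\le Q+\frac{s^2}{12}Z^2$ for every $s\in\mathbb R$.
\item[(iii)] If $\varepsilon^2\le\frac7{512}$, then $Z^2\le\frac25(8\varepsilon^2+6Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $X\not\equiv0$. Note that $\nabla^2f=\frac14(\Delta f)g-E$.

(i) By~\eqref{eq-first}, $\int Ric(X,X)=-\frac12\int R\Delta f=\frac12\int(\Delta f)^2$. By Bochner's formula the same integral equals $\frac34\int(\Delta f)^2-\varepsilon^2$. So $\int(\Delta f)^2=4\varepsilon^2$ and $\int Ric(X,X)=2\varepsilon^2$. An integration by parts gives
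\begin{equation}\label{eq-K}
\int|X|^2\Delta f=-2K,\qquad\text{hence}\qquad\int E(X,X)=-\frac32K .
\end{equation}
Therefore $\int R|X|^2=4\int(Ric-E)(X,X)=8\varepsilon^2+6K$.

(ii) Almost everywhere $\nabla|X|=a+b$, with $a=\frac14(\Delta f)\nu$ and $b=-E\nu$. Here $\|a\|_2=\varepsilon/2$ and $\|b\|_2=P$. The field $u=|X|X/Z$ is a unit vector of $L^2$, and by~\eqref{eq-K} the $L^2$ products are $(a,u)=-K/(2Z)$ and $(b,u)=3K/(2Z)$. The reflected vector $b-2(b,u)u$ has norm $P$, so
$$
(a,b)\le\frac{\varepsilon P}2+2(a,u)(b,u)=\frac{\varepsilon P}2-\frac{3K^2}{2Z^2}.
$$
Thus $I\le Q-3K^2/Z^2$, and (ii) follows.

(iii) Let $L=8\varepsilon^2+6Q$. Then $L\le19.2\,\varepsilon^2\le0.2625$. By~\eqref{eq-K}, $6K\le4PZ\le\frac12Z$. So $Z\le\cE(|X|)\le L+\frac12Z$, and $Z<1$. By (ii) with $s=1$ we also have $Z-\frac12Z^2\le L<\frac5{18}$, which now forces $Z<\frac13$. Consequently $\frac56Z\le L$ and $Z^2\le\frac25L$.
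\end{proof}

We can now prove the main estimate.

\begin{prop}\label{prop-gap}
If $\varepsilon^2\le\frac7{512}$, then
$$
\frac45\,\theta-\frac{11}{10}\,\theta^2\le\frac{19}2\,\varepsilon^2 .
$$
\end{prop}

\begin{proof}
\emph{Step 1: the test section.} Fix $t>0$ and define the Lipschitz functions
$$
z=|X|+t,\qquad\omega=\frac z{\sqrt2},\qquad\Omega=\max\{\sqrt w,\omega\},\qquad v=\frac w\Omega,\qquad V=\frac{v+\Omega}{\sqrt5}.
$$
Then $v^2\le w$ and $V^2\ge\frac45w$, so
\begin{equation}\label{eq-gain}
\int wv^2\le\theta^2,\qquad\cE(V)\ge\|V\|_4^2\ge\frac45\theta .
\end{equation}
The section $\phi=\sqrt{24}\,W^+/\Omega$ has norm $v$. By Lemma~\ref{lem-div}, $\delta\phi=\iota_\zeta\phi+J$ with
$$
\zeta=\frac12X-\frac{\nabla\Omega}\Omega,\qquad|J|=\sqrt{\frac32}\,\frac{|X|\tau}\Omega\le\sqrt3\,\tau\,\frac\omega\Omega .
$$

\emph{Step 2: comparison of $\cE(v)$ and $\cE(V)$.} Write $Du=\nabla u+\frac16uX$. Since $\Delta f=4\lambda-R$,
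$$
\cE(u)=\int\Big(6|Du|^2+\big(4\lambda-\tfrac16|X|^2\big)u^2\Big).
$$
Let $M_1=\{w>\omega^2\}$ and $M_2=M\setminus M_1$. Put $\Psi=v^2-V^2+\frac14\omega^2$ and
$$
A=Dv\quad\text{on }M_1,\qquad A=2Dv-\tfrac12D\omega\quad\text{on }M_2 .
$$
On $M_1$ we have $v=\Omega=\sqrt w$ and $\Psi=\frac15v^2+\frac14\omega^2$. On $M_2$ we have $0\le v\le\Omega=\omega$ and $\Psi=\frac15(2v-\frac12\omega)^2$. Hence
$$
0\le\Psi\le\frac9{20}\omega^2+\frac15(w-\omega^2)_+ .
$$
The same two identities of quadratic forms give $6|Dv|^2-6|DV|^2+\frac32|D\omega|^2\ge\frac65|A|^2$ almost everywhere. Therefore
$$
\cE(v)-\cE(V)+\frac14\cE(\omega)\ge\int\Big(\frac65|A|^2-\frac16z^2\Psi\Big).
$$
Together with Lemma~\ref{lem-test} and~\eqref{eq-gain}, this gives
\begin{equation}\label{eq-mid}
\frac45\theta-\theta^2\le\frac18\cE(z)+\int\Big(\frac32(|B|+|J|)^2+\frac16z^2\Psi\Big),
\end{equation}
where $B=2\nabla v+v\zeta-A$.

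\emph{Step 3: the error term.} Substituting the values of $\zeta$ and $A$, we find almost everywhere
$$
B=\frac13\sqrt w\,X\quad\text{on }M_1,\qquad
B=\Big(\frac12-\frac v\omega\Big)\Big(\nabla\omega-\frac16\omega X\Big)+\frac16\omega X\quad\text{on }M_2 .
$$
Let $G=\big(\frac13|\nabla\omega-\frac16\omega X|^2+\frac19\omega^2z^2\big)^{1/2}$. On $M_2$ we have $|J|\le\sqrt3\tau$ and, by Cauchy--Schwarz, $|B|\le\frac12|\nabla\omega-\frac16\omega X|+\frac16\omega z\le G$. On $M_1$,
$$
(|B|+|J|)^2\le\Big(\frac13z\sqrt w+\sqrt3\,\tau\frac\omega{\sqrt w}\Big)^2\le\Big(\frac13z\omega+\sqrt3\,\tau\Big)^2+\frac19z^2(w-\omega^2),
$$
and $\frac13z\omega\le G$. As $(G+\sqrt3\tau)^2\le4G^2+4\tau^2$, on both sets we obtain
\begin{align*}
\frac32(|B|+|J|)^2+\frac16z^2\Psi&\le6G^2+6\tau^2+\frac3{80}z^4+\frac15z^2\Big(w-\frac{z^2}2\Big)_+\\
&\le\Big|\nabla z-\frac16zX\Big|^2+6\tau^2+\frac{89}{240}z^4+\frac1{10}w^2 .
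\end{align*}

\emph{Step 4: conclusion.} We insert this in~\eqref{eq-mid} and let $t\to0$. In the limit,
$$
\int\Big|\nabla z-\frac16zX\Big|^2=I-\frac13K+\frac1{36}Z^2,\qquad\int\tau^2=\varepsilon^2-\frac43P^2 .
$$
Note that $\frac1{36}+\frac{89}{240}<\frac25$ and $\frac25+\frac7{48}\big(\frac5{21}\big)^2<\frac5{12}$. Using parts (i), (ii) and (iii) of Lemma~\ref{lem-X} in turn, we get
\begin{align*}
\frac45\theta-\frac{11}{10}\theta^2
&\le7\varepsilon^2-8P^2+\frac74\Big(I+\frac5{21}K\Big)+\frac25Z^2\\
&\le7\varepsilon^2-8P^2+\frac74Q+\frac5{12}Z^2\\
&\le\frac{25}3\varepsilon^2+\frac{11}4\Big(\frac\varepsilon2+P\Big)^2-8P^2 .
\end{align*}
The maximum of the last expression over $P\in\mathbb R$ is $\big(\frac{25}3+\frac{22}{21}\big)\varepsilon^2\le\frac{19}2\varepsilon^2$.
\end{proof}

\begin{prop}\label{prop-or}
Let $(M^4,g)$ be an orientable compact shrinking Ricci soliton.
\begin{itemize}
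\item[(a)] If $\int_M|W|^2dV_g\le\frac1{48}Y^2$, then it is a round $\SS^4$.
\item[(b)] If $\int_M\big(|W|^2+\frac{32}3|E|^2\big)dV_g\le\frac16Y^2$, then it is a round $\SS^4$ or a Fubini--Study $\mathbb{CP}^2$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose first that $b_2(M)>0$, and orient $M$ so that it carries a self-dual harmonic form $\gamma\not\equiv0$. It is well known (see~\cite{gur98,bc}) that the Weitzenb\"ock formula and the refined Kato inequality for $\gamma$ give $\cE(|\gamma|^{1/2})\le\int w|\gamma|$. By~\eqref{eq-sob4}, $\theta\ge1$, that is, $\int_M|W^+|^2dV_g\ge\frac16Y^2$. This is impossible in case (a). In case (b) it forces $W^-\equiv0$ and $E\equiv0$. By Hitchin's theorem~\cite[Theorem 13.30]{bes}, a compact half conformally flat Einstein four-manifold with $R>0$ is the standard $\SS^4$ or $\mathbb{CP}^2$.

Suppose now that $b_2(M)=0$. The signature vanishes, so $W^+$ and $W^-$ have the same $L^2$ norm. Thus $\theta$ does not depend on the orientation, and $\int_M|W|^2dV_g=\frac13\theta^2Y^2$. We claim that $\theta\le\frac14$. In case (a) this is the hypothesis. In case (b) the hypothesis reads $2\theta^2+64\varepsilon^2\le1$. If $\theta>\frac14$, then $\varepsilon^2\le\frac7{512}$ and $\theta\le1/\sqrt2$, and Proposition~\ref{prop-gap} gives
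$$
p(\theta):=\frac45\theta-\frac{11}{10}\theta^2-\frac{19}{128}(1-2\theta^2)\le0 .
$$
But $p$ is concave, $p(\frac14)=\frac{21}{160}-\frac{133}{1024}>0$ and $p(1/\sqrt2)=\frac{2\sqrt2}5-\frac{11}{20}>0$. This proves the claim.

By Lemma~\ref{lem-small}, applied to both orientations, all eigenvalues of $W^\pm$ are less than $R/6$. This means that $g$ has positive isotropic curvature. By X. Li, L. Ni and K. Wang~\cite{lnw}, a complete four-dimensional gradient shrinking soliton with positive isotropic curvature is a quotient of the round $\SS^4$ or of $\SS^3\times\mathbb R$. Being compact and orientable, $M$ is $\SS^4$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{teo-sharp} and~\ref{teo-weyl} and of Corollary~\ref{cor-chi}]
We no longer assume that $M$ is orientable. Let $\Sigma=\int_M(R^2-12|E|^2)\,dV_g$. Gursky's inequality (\cite{gur94}, see also \cite[Lemma 4.1]{cat}) states that $\Sigma\le Y^2$ on every compact four-manifold. The two conditions
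\begin{equation}\label{eq-sigma}
\int_M|W|^2dV_g\le\frac1{48}\Sigma,\qquad\int_M\Big(|W|^2+\frac{32}3|E|^2\Big)dV_g\le\frac16\Sigma
\end{equation}
pass to finite covers. So under either of them, Proposition~\ref{prop-or} applies to $M$ or to its orientable double cover. As $\chi(\mathbb{CP}^2)$ is odd, $\mathbb{CP}^2$ is not a double cover. Hence $M$ is the standard $\SS^4$, $\mathbb{RP}^4$ or $\mathbb{CP}^2$. By the Chern--Gauss--Bonnet formula $\int_M|W|^2dV_g+\frac16\Sigma=32\pi^2\chi(M)$, the conditions~\eqref{eq-sigma} are those of Corollary~\ref{cor-chi}, which is therefore proved.

Next, $R=4\lambda-\Delta f$, so~\eqref{eq-sob} with $\psi=1$ gives $Y^2\le16\lambda^2\operatorname{Vol}(M)$. By Lemma~\ref{lem-X}(i), which does not use the orientation, $\int_MR^2dV_g=16\lambda^2\operatorname{Vol}(M)+4\int_M|E|^2dV_g$. Thus
$$
Y^2\le\Sigma+8\int_M|E|^2\,dV_g .
$$
It follows that the hypothesis of Theorem~\ref{teo-sharp} implies the second condition in~\eqref{eq-sigma}, and that the non-orientable hypothesis of Theorem~\ref{teo-weyl} implies the first. The orientable case of Theorem~\ref{teo-weyl} is Proposition~\ref{prop-or}(a).
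\end{proof}

\begin{thebibliography}{99}

\bibitem{bkn} S. Bando, A. Kasue and H. Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. \textbf{97} (1989), 313--349.

\bibitem{bes} A. L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{bc} V. Bour and G. Carron, \emph{Optimal integral pinching results}, arXiv:1203.0384.

\bibitem{bou} J.-P. Bourguignon, \emph{Les vari\'et\'es de dimension 4 \`a signature non nulle dont la courbure est harmonique sont d'Einstein}, Invent. Math. \textbf{63} (1981), 263--286.

\bibitem{cc} H.-D. Cao and Q. Chen, \emph{On Bach-flat gradient shrinking Ricci solitons}, Duke Math. J. \textbf{162} (2013), 1149--1169.

\bibitem{crt} X. Cao, E. Ribeiro Jr and H. Tran, \emph{Rigidity of four-dimensional K\"ahler--Ricci solitons}, arXiv:2212.05267.

\bibitem{ct} X. Cao and H. Tran, \emph{The Weyl tensor of gradient Ricci solitons}, Geom. Topol. \textbf{20} (2016), 389--436.

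\bibitem{cw} X. Cao and J.-Y. Wu, \emph{Four-dimensional shrinkers with pinched curvatures}, arXiv:2610.11040.

\bibitem{cat} G. Catino, \emph{Integral pinched shrinking Ricci solitons}, Adv. Math. \textbf{303} (2016), 279--294; arXiv:1509.07416.

\bibitem{cgy} S.-Y. A. Chang, M. J. Gursky and P. C. Yang, \emph{A conformally invariant sphere theorem in four dimensions}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 105--143.

\bibitem{elm} M. Eminenti, G. La Nave and C. Mantegazza, \emph{Ricci solitons: the equation point of view}, Manuscripta Math. \textbf{127} (2008), 345--367.

\bibitem{fx} H.-P. Fu and L.-Q. Xiao, \emph{Rigidity theorem for integral pinched shrinking Ricci solitons}, arXiv:1510.07121.

\bibitem{gur94} M. J. Gursky, \emph{Locally conformally flat four- and six-manifolds of positive scalar curvature and positive Euler characteristic}, Indiana Univ. Math. J. \textbf{43} (1994), 747--774.

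\bibitem{gur98} M. J. Gursky, \emph{The Weyl functional, de Rham cohomology, and K\"ahler--Einstein metrics}, Ann. of Math. \textbf{148} (1998), 315--337.

\bibitem{gl} M. J. Gursky and C. LeBrun, \emph{On Einstein manifolds of positive sectional curvature}, Ann. Global Anal. Geom. \textbf{17} (1999), 315--328.

\bibitem{ham} R. S. Hamilton, \emph{Four-manifolds with positive isotropic curvature}, Comm. Anal. Geom. \textbf{5} (1997), 1--92.

\bibitem{hui} G. Huisken, \emph{Ricci deformation of the metric on a Riemannian manifold}, J. Differential Geom. \textbf{21} (1985), 47--62.

\bibitem{lnw} X. Li, L. Ni and K. Wang, \emph{Four-dimensional gradient shrinking solitons with positive isotropic curvature}, Int. Math. Res. Not. IMRN (2018), no. 3, 949--959.

\bibitem{per} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{wu} J.-Y. Wu, \emph{Geometric inequalities and rigidity of gradient shrinking Ricci solitons}, arXiv:2009.12725.

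\end{thebibliography}

\end{document}
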